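\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
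\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\qgr}{\mathrm{qgr}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title{Invariants of noncommutative Fano schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the derived category of every smooth projective variety over an infinite field is a semiorthogonal component of the noncommutative projective scheme of a Noetherian Koszul Gorenstein domain, with isolated singularity and any prescribed positive Gorenstein parameter. This solves the analogue of Bondal's Fano visitor problem in the geometry of Artin and Zhang. We also compute all the additive invariants of these schemes.
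\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Noncommutative Fano schemes}
We work over an infinite field $k$ of any characteristic. Varieties are geometrically integral, graded algebras $A=\bigoplus_{j\geq 0}A_j$ over $k$ have $A_0=k$ unless stated otherwise, and Noetherian means left and right Noetherian. The noncommutative projective scheme $\qgr(A)$ of a Noetherian graded algebra is the category of finitely generated graded right modules modulo the finite-dimensional ones; see Artin-Zhang \cite{AZ}. We write $\cO(j)$ for the image of $A(j)$ and $H^p(N)$ for $\Ext^p(\cO,N)$.

The algebra $A$ is {\em Gorenstein of parameter $l$} if, on both sides, it has finite injective dimension $n$ and ${\bf R}\Hom_A(k,A)\simeq k(l)[-n]$. It is an {\em isolated singularity} if $\qgr(A)$ has finite global dimension; see \cite{MU}. The model for both notions, with $l>0$, is the section ring of a complex Fano manifold with respect to an $l^{\mathrm{th}}$ root of its anticanonical bundle. It is convenient to have a name for the geometric condition alone.

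\begin{definition}\label{def:Fano}
Let $A$ be a Noetherian graded algebra satisfying the condition $\chi$ of \cite{AZ} on both sides, and let $l\geq 1$. We say that $\qgr(A)$ is {\em Fano of dimension $\delta$ and index $l$} if it has global dimension $\delta$ and there are isomorphisms
$$\Hom(N,\cO(-l)[\delta])\simeq \Hom(\cO,N)^\vee$$
which are natural in $N\in\cD^b(\qgr(A))$.
\end{definition}

For the section ring of an ample line bundle $\cL$ on a smooth projective variety, this says that the canonical bundle is $\cL^{-l}$. Related notions, which do not require Noetherianity, are studied by Minamoto-Mori \cite{MM} and Loginov-Orlov \cite{LO}.

\subsection*{Additive invariants}
An {\em additive invariant} is a functor $E$ from dg categories to an additive category which inverts Morita equivalences and turns semiorthogonal decompositions into direct sums; see \cite[\S2]{book}. Algebraic $K$-theory, Hochschild and cyclic homology, and topological Hochschild homology are additive. There is also a universal additive invariant, whose values are called noncommutative motives.

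\begin{notation}
We write $E(\qgr(A))$ for the value of $E$ on the standard dg enhancement of $\cD^b(\qgr(A))$. Given a smooth projective variety $X$, we write $\cD^b(X)$ for $\cD^b(\coh(X))$ and define $E(X)$ in the same way.
\end{notation}

\subsection*{Statement of results}
Tabuada \cite{Tabuada} computed the $K$-theory and cyclic homology of $\qgr(A)$ when $A$ is Noetherian, Koszul and of finite global dimension. The answer depends only on $k$ and on the Hilbert series of $A$. If $A$ is also Gorenstein of parameter $l$, then $E(\qgr(A))\simeq E(k)^{\oplus l}$ for every additive invariant. These are the noncommutative projective spaces.

The next class is obtained by requiring finite global dimension only of $\qgr(A)$, while keeping $l>0$. By a theorem of Orlov \cite[Thm.~2.5]{Orlov-sg}, the objects $\cO(1-l),\ldots,\cO$ still form an exceptional collection, and its orthogonal is equivalent to the graded singularity category $\cD^{\gr}_{\mathrm{sg}}(A)$. Our main result says that this orthogonal can contain any variety whatsoever.

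\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety and $l\geq 1$ an integer. There exists a Noetherian Koszul domain $A$ with the following properties:
\begin{itemize}
\item[(i)] $A$ is a Gorenstein isolated singularity of parameter $l$, and $\qgr(A)$ is Fano of index $l$.
\item[(ii)] $\cD^b(X)$ is equivalent to an admissible subcategory of $\cD^b(\qgr(A))$, and also to an admissible subcategory of $\cD^{\gr}_{\mathrm{sg}}(A)$.
\item[(iii)] $E(X)$ is a direct summand of $E(\qgr(A))$ for every additive invariant $E$.
\end{itemize}
\end{theorem}

We deduce it from a more precise statement, in which the invariants are computed.

\begin{theorem}\label{thm:bundle}
Let $Y$ be a smooth projective variety of dimension $e\geq 1$ which admits a finite morphism to some $(\bbP^1)^n$, and let $l\geq 1$. There exist an integer $d\geq 2$ and a Noetherian Koszul domain $A$ with the following properties:
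\begin{itemize}
\item[(i)] $\qgr(A)$ is Fano of dimension $e+d-1$ and index $l$.
\item[(ii)] $\cD^b(\qgr(A))$ has a semiorthogonal decomposition into $d$ copies of $\cD^b(Y)$, one of which lies in $\langle\cO(1-l),\ldots,\cO\rangle^\perp$. For every additive invariant,
$$E(\qgr(A))\simeq E(Y)^{\oplus d}\,.$$
\item[(iii)] $H^p(\cO)\simeq H^p(Y,\cO_Y)$ for all $p$. If these groups vanish for $p>0$, then $A$ is Gorenstein of parameter $l$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rk:main}
\begin{itemize}
\item[(i)] Every smooth projective variety of positive dimension satisfies the hypothesis of Theorem \ref{thm:bundle} after finitely many blow-ups with smooth centers; see Proposition \ref{prop:blowup}. In particular, $Y$ may be of general type.
\item[(ii)] The scheme $\qgr(A)$ is a bundle of quantum projective spaces over $Y$ without any degenerate fiber. This has no commutative counterpart: by Koll\'ar-Miyaoka-Mori \cite[Cor.~2.9]{KMM}, the image of a Fano manifold under a smooth morphism is Fano.
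\end{itemize}
\end{remark}

\begin{corollary}\label{cor:main}
Theorem \ref{thm:main}(i)-(ii) remains true with $\cD^b(X)$ replaced by any admissible subcategory of it. This includes the bounded derived category of every finite-dimensional algebra of finite global dimension when $k$ is perfect, and that of every smooth proper Deligne-Mumford stack when $k$ has characteristic zero.
\end{corollary}
\begin{proof}
Admissibility is transitive. The two classes mentioned embed admissibly in derived categories of smooth projective schemes by \cite{Orlov-gluing} and \cite{BLS}. Any such scheme can be replaced by a variety, by blowing it up inside a projective space \cite{Orlov-blowup}.
\end{proof}

\begin{example}[$K$-theory and cyclic homology]
In Theorem \ref{thm:bundle} we have
$$K_\ast(\qgr(A))\simeq K_\ast(Y)^{\oplus d}\qquad\quad HC_\ast(\qgr(A))\simeq HC_\ast(Y)^{\oplus d}\,,$$
and likewise for $HH$, $HP$ and $THH$. By Theorem \ref{thm:main}, the noncommutative motive of every smooth projective variety is a summand of the motive of $\qgr(A)$ for some Koszul Gorenstein isolated singularity $A$ of parameter $l$.
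\end{example}

Both theorems rest on one observation. The Sklyanin algebras
\begin{equation}\label{eq:Sklyanin}
k\langle x,y,z\rangle/\langle \alpha yz+\beta zy+\gamma x^2,\ \alpha zx+\beta xz+\gamma y^2,\ \alpha xy+\beta yx+\gamma z^2\rangle
\end{equation}
are regular for all but finitely many $(\alpha:\beta:\gamma)\in\bbP^2$; this is classical \cite{ATV}. A general line in the parameter plane therefore carries a complete family $\cS$ of quantum planes. Its bundle of generators is trivial, whereas the last term of its Koszul resolution is twisted by $\cO_{\bbP^1}(-1)$. For a symmetric algebra, that last term would be the determinant of the bundle of generators. The discrepancy makes the relative anticanonical sheaf of $\cS$ ample, and by using many copies of $\cS$ one can outweigh the canonical bundle of the base.

\begin{example}[Irregular Fano threefolds]\label{ex:threefold}
Let $C$ be a smooth projective curve of genus $g$, let $f\colon C\to\bbP^1$ be a finite morphism of degree greater than $2g-2$, and put $\cL:=\omega_C^{-1}\otimes f^\ast\cO(1)$. By Propositions \ref{prop:family}, \ref{prop:derived} and \ref{prop:ring},
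$$A:=\textstyle\bigoplus_{j\geq 0}H^0(C,f^\ast\cS_{3j}\otimes\cL^j)$$
is a Noetherian domain and $\qgr(A)$ is Fano of dimension $3$ and index $1$. We have $E(\qgr(A))\simeq E(C)^{\oplus 3}$ and $\dim_k H^1(\cO)=g$. Thus Kodaira vanishing fails for Noetherian noncommutative Fano threefolds, even in characteristic zero.
\end{example}

\subsection*{Fano visitors}
Bondal asked in 2011 whether the derived category of every smooth projective variety embeds in that of a smooth Fano variety; see \cite{BBF}. Known cases include complete intersections \cite{KKLL}, curves \cite{FK,KL,Narasimhan}, general Enriques surfaces \cite{Kuznetsov}, and varieties of lines on cubic hypersurfaces \cite{BFR}. Kiem and Lee \cite{KL} enlarged the class of hosts to Fano orbifolds. To our knowledge, the general question is open for both kinds of host. Theorem \ref{thm:main} answers it for hosts of the form $\qgr(A)$.

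It does not answer the commutative question. Nor do we claim that our algebras are Cohen-Macaulay with respect to Gelfand-Kirillov dimension; see Remark \ref{rk:growth}.

Several ingredients of the proof adapt known arguments. Moduli and families of quantum planes are studied in \cite{AOU} and \cite[\S6]{Rains}, and Mori-Smith \cite{MS} computed $K_0$ for bundles of quantum projective spaces. Lemma \ref{lem:noetherian} is a relative form of arguments in \cite{ASZ,ATV,AV}. Proposition \ref{prop:derived} follows the pattern of \cite{Orlov-blowup,Orlov-sg}. Proposition \ref{prop:Koszul} uses the method of kernel bundles and Castelnuovo-Mumford regularity; see \cite[\S1.8]{Lazarsfeld}.

\section{Proof of Theorem \ref{thm:bundle}}
In this section $Y$ is a smooth projective variety of dimension $e\geq 1$. The finite morphism to $(\bbP^1)^n$ is needed only at the end. Tensor products of sheaves on $Y$ are over $\cO_Y$. A vector bundle is called {\em positive} if it is a direct sum of globally generated line bundles.

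\begin{definition}\label{def:family}
A {\em regular family of rank $d$} is a sheaf $\cR=\bigoplus_{j\geq 0}\cR_j$ of graded algebras, with $\cR_0=\cO_Y$ central, such that:
\begin{itemize}
\item[(a)] Every $\cR_j$ is a vector bundle.
\item[(b)] The graded right module $\cO_Y=\cR/\cR_{\geq 1}$ has a resolution
\begin{equation}\label{eq:Koszul}
\cK\colon\quad 0\too\cW_d\otimes\cR(-d)\too\cdots\too\cW_1\otimes\cR(-1)\too\cR\too 0\,,
\end{equation}
where the $\cW_i$ are vector bundles, $\cW_0=\cO_Y$, $\cW_d$ is a line bundle, and $\cW_{d-i}^\vee\otimes\cW_d\simeq\cW_i$. Moreover, $\cK':=\sHom_\cR(\cK,\cW_d\otimes\cR(-d))[d]$ is a resolution of the graded left module $\cO_Y$.
\item[(c)] $Y$ is covered by affine opens $U$ for which $\cR(U)$ is Noetherian.
\end{itemize}
We write $\det(\cR):=\cW_d$.
\end{definition}

A regular family is generated in degree one, and $\cR^\op$ is a regular family with the same bundles $\cW_i$. In each internal degree, the augmented complexes $\cK$ and $\cK'$ are bounded exact complexes of vector bundles, so they are locally split. Consequently, (a) and (b) are preserved by pull-back and by tensor product. The resolution of a tensor product is the tensor product of the resolutions, so ranks add and determinants multiply. The symmetric algebra $\Sym(\cE)$ of a vector bundle is a regular family with $\cW_i=\bigwedge^i\cE$.

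\subsection*{The Sklyanin pencil}
Let $\Sigma$ be the finite set of geometric points $(\alpha:\beta:\gamma)\in\bbP^2$ at which either two coordinates vanish, or $\alpha^3=\beta^3=\gamma^3$, or $\alpha\beta\gamma=\alpha^3+\beta^3+\gamma^3=0$. As $k$ is infinite, there is a line $\bbP^1\subset\bbP^2$ over $k$ which misses $\Sigma$ and on which
\begin{equation}\label{eq:discriminant}
\alpha\beta\gamma\,\big((\alpha^3+\beta^3+\gamma^3)^3-27\alpha^3\beta^3\gamma^3\big)
\end{equation}
does not vanish identically. Fix such a line and regard $\alpha,\beta,\gamma$ as sections of $\cO_{\bbP^1}(1)$. Let $\cS$ be the quotient of $\cO_{\bbP^1}\langle x,y,z\rangle$ by the ideal generated by the copy of $\cO(-1)^{\oplus 3}$ which the relations \eqref{eq:Sklyanin} define in degree two.

\begin{proposition}\label{prop:family}
The sheaf $\cS$ is a regular family of rank $3$, with
\begin{equation}\label{eq:W}
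\cW_1=\cO^{\oplus 3}\qquad\quad\cW_2=\cO(-1)^{\oplus 3}\qquad\quad\cW_3=\cO(-1)\,.
\end{equation}
More generally, given non-constant morphisms $\varphi_1,\ldots,\varphi_q\colon Y\to\bbP^1$ and a positive vector bundle $\cE$ (possibly zero),
$$\cR:=\Sym(\cE)\otimes\varphi_1^\ast\cS\otimes\cdots\otimes\varphi_q^\ast\cS$$
is a regular family. Its generic fiber is a domain and every $\cR_j$ is positive.
\end{proposition}
\begin{proof}
Consider the column $\mathbf{x}:=(x,y,z)^t$ and the matrix
$$\mathrm{M}:=\begin{pmatrix}\gamma x&\beta z&\alpha y\\ \alpha z&\gamma y&\beta x\\ \beta y&\alpha x&\gamma z\end{pmatrix}.$$
The relations \eqref{eq:Sklyanin} are the entries of $\mathrm{M}\mathbf{x}$, and also those of $\mathbf{x}^t\mathrm{M}$. Hence the geometric fibers of $\cS$ are standard algebras in the sense of \cite{ATV}.

Now read $x,y,z$ as commuting coordinates. Up to sign and cyclic permutation of the coordinates, the $2\times 2$ minors of $\mathrm{M}$ are
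$$\alpha^2xy-\beta\gamma z^2\qquad\quad\beta^2xy-\alpha\gamma z^2\qquad\quad\gamma^2xy-\alpha\beta z^2\,.$$
Suppose that all the minors vanish at a point of $\bbP^2$. By symmetry we may assume $z\neq 0$. If $xy=0$, then two of $\alpha,\beta,\gamma$ vanish. If $xy\neq 0$, then $\alpha^3$, $\beta^3$ and $\gamma^3$ all equal $\alpha\beta\gamma z^2/xy$. Both cases are excluded on our line, so $\mathrm{M}$ has rank at least $2$ everywhere. In other words, the fibers of $\cS$ are nondegenerate.

By \cite[Thm.~1]{ATV}, they are therefore regular of dimension $3$. By \cite[Thm.~1.5]{AS}, their trivial modules have linear resolutions of ranks $1,3,3,1$ on both sides. The differentials are given by $\mathbf{x}$, $\mathrm{M}$ and $\mathbf{x}^t$, the two resolutions are dual to each other, and the Hilbert series is $(1-t)^{-3}$. Thus $\cS_j$ has constant fiber dimension and is a vector bundle. The same three matrices define a complex \eqref{eq:Koszul} with the terms \eqref{eq:W}, because the entries of $\mathrm{M}$ are sections of $\cS_1\otimes\cO(1)$. Condition (b) holds since it holds on every fiber.

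It follows that $\cR$ satisfies (a) and (b). Each $\cS_j$ is a globally generated bundle on $\bbP^1$, hence positive, and so each $\cR_j$ is positive. For (c), start from the sections of $\Sym(\cE)$ over a small affine open and apply Lemma \ref{lem:noetherian}(i) below $q$ times. Finally, each $\varphi_i$ sends the generic point to the generic point. Applying Lemma \ref{lem:noetherian}(ii) $q$ times shows that the geometric generic fiber of $\cR$ is a domain.
\end{proof}

\begin{lemma}\label{lem:noetherian}
\begin{itemize}
\item[(i)] Every point of $\bbP^1$ has an affine neighborhood $U=\mathrm{Spec}(T)$ such that $R\otimes_T\cS(U)$ is Noetherian for every Noetherian $T$-algebra $R$.
\item[(ii)] Let $K$ be an algebraically closed extension of $k(\bbP^1)$ and $\cS_K$ the corresponding fiber. If a $K$-algebra $R$ is a domain, then so is $R\otimes_K\cS_K$.
\end{itemize}
In both items $R$ may be noncommutative and need not be graded.
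\end{lemma}
\begin{proof}
Take an affine $U=\mathrm{Spec}(T)$ on which $\cO(1)$ is trivial, and put $S:=\cS(U)$. The equation
$$\det(\mathrm{M})=(\alpha^3+\beta^3+\gamma^3)xyz-\alpha\beta\gamma(x^3+y^3+z^3)=0$$
is nontrivial on every fiber, so it defines a flat family of cubics $Z\subset\bbP^2_U$. The bilinearized relations cut out the subscheme of $\bbP^2_U\times_U\bbP^2_U$ given by $\mathrm{M}(p)p'=0$, or equivalently by $p^t\mathrm{M}(p')=0$. As $\mathrm{M}$ has rank at least $2$ everywhere, both projections map this subscheme isomorphically onto $Z$. It is thus the graph of a $U$-automorphism $\sigma$ of $Z$. Put $\cL_j:=\bigotimes_{i=0}^{j-1}(\sigma^i)^\ast\cO_Z(1)$.

Let $\cP$ be a line bundle on $Z$ of positive degree on every component of every geometric fiber $Z_u$. The sheaf $\cO_{Z_u}$ is filtered by sheaves $\cO_D(-i)$, with $D$ an integral component and $i\geq 0$. Hence $H^0(Z_u,\cP^{-1})=0$, and $H^1(Z_u,\cP)=0$ by duality. By cohomology and base change, $H^0(Z,\cP)$ is a projective $T$-module and
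\begin{equation}\label{eq:basechange}
H^0(Z,R\otimes_T\cP)=R\otimes_TH^0(Z,\cP)\qquad\quad H^1(Z,R\otimes_T\cP)=0
\end{equation}
for every $T$-module $R$. Let $B:=T\oplus\bigoplus_{j\geq 1}H^0(Z,\cL_j)$, with the product $b\cdot b':=b\otimes(\sigma^j)^\ast b'$ for $b\in B_j$.

There is a natural homomorphism $S\to B$. By \cite[Thm.~6.8]{ATV}, on each geometric fiber it is surjective, and its kernel is generated on either side by one element of degree $3$. We shrink $U$ so that the kernel in degree $3$ is free, with generator $w$. By Nakayama's lemma, $S\to B$ is surjective with kernel $wS=Sw$. In degree $j\geq 3$ this kernel is projective of rank $\binom{j+2}{2}-3j=\binom{j-1}{2}$, which is the rank of $S_{j-3}$. So $w$ is a regular normal element. Let $\theta$ be the automorphism of $B$ induced by conjugation by $w$. As the $B_j$ are projective, the graded ring associated to the $w$-adic filtration of $R\otimes_TS$ is the skew polynomial ring $(R\otimes_TB)[v;\theta]$. This filtration is finite in each degree of $S$. It therefore suffices to prove both items with $B$ in place of $S$. Here and below we use that an $\bbN$-graded ring is right Noetherian as soon as its graded right ideals are finitely generated.

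(i) Passing to the opposite algebra interchanges $\alpha$ and $\beta$, so we need only treat right ideals. The sheaf of rings $\cO_R:=R\otimes_T\cO_Z$ is Noetherian on affine opens by the Hilbert basis theorem. Let $I$ be a graded right ideal of $R\otimes_TB$. Let $\cI_j\subset\cO_R$ be the right ideal such that $\cI_j\otimes\cL_j$ is generated by $I_j$. Since $(\sigma^j)^\ast\cO_Z(1)$ is globally generated, we have $\cI_j\subset\cI_{j+1}$. Hence $\cI_j$ equals a fixed $\cI$ for $j\geq j_0$.

Each $I_j$ is a finitely generated $R$-module. Generators of $I_{j_0}$ give an exact sequence of coherent $\cO_R$-modules
$$0\too\cJ\too(\cO_R\otimes\cL_{j_0}^{-1})^{\oplus a}\too\cI\too 0\,.$$
The module $\cJ$ is a quotient of a finite sum of copies of $\cO_R(-q)$ for some $q\geq 0$. For $j>3q$, the bundle $\cL_j(-q)$ has positive degree on every component of every fiber. Since $H^2$ vanishes on quasi-coherent sheaves on $Z$, \eqref{eq:basechange} yields $H^1(Z,\cJ\otimes\cL_j)=0$. Consequently, for $j\gg 0$,
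$$I_j\subset H^0(Z,\cI\otimes\cL_j)=I_{j_0}\cdot(R\otimes_TB_{j-j_0})\,.$$
This shows that $I$ is finitely generated.

(ii) Since \eqref{eq:discriminant} is nonzero in $K$, the cubic $Z_K$ is smooth. Expansion at a $K$-point embeds $R\otimes_KK(Z_K)$ in the domain $R(\!(u)\!)$. Thus $R\otimes_KB_K$ is a subring of the domain $(R\otimes_KK(Z_K))[t;\sigma]$.
\end{proof}

\subsection*{The derived category of a regular family}
Let $\cR$ be a regular family of rank $d\geq 2$, and put $\delta:=e+d-1$. We denote by $\gr(\cR)$ the Noetherian abelian category of quasi-coherent, locally finitely generated, graded right $\cR$-modules. Such a module is {\em torsion} if it vanishes in large degrees, and $\qgr(\cR)$ is the quotient by the torsion modules. Let $\pi^\ast\colon\coh(Y)\to\qgr(\cR)$ be the exact functor $F\mapsto F\otimes\cR$. We put $\cD:=\cD^b(\qgr(\cR))$ and write $\cD_j\subset\cD$ for the full subcategory of the objects $\pi^\ast F(j)$ with $F\in\cD^b(Y)$.

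\begin{proposition}\label{prop:derived}
Let $F,G\in\cD^b(Y)$.
\begin{itemize}
\item[(i)] $\Hom_\cD(\pi^\ast F,\pi^\ast G(j))\simeq\Hom_{\cD^b(Y)}(F,G\otimes\cR_j)$ for every $j>-d$.
\item[(ii)] The functor $\pi^\ast\colon\cD^b(Y)\to\cD$ is fully faithful, and $\cD=\langle\cD_{1-d},\ldots,\cD_{-1},\cD_0\rangle$ is a semiorthogonal decomposition.
\item[(iii)] There are isomorphisms, natural in $N\in\cD$,
$$\Hom_\cD(\pi^\ast F,N)^\vee\simeq\Hom_\cD\big(N,\pi^\ast(F\otimes\omega_Y\otimes\det(\cR))(-d)[\delta]\big)\,.$$
\item[(iv)] The category $\qgr(\cR)$ has finite-dimensional $\Ext$ groups and global dimension $\delta$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) By \cite[Thm.~3.2]{Miyachi}, $\cD$ is the quotient of $\cD^b(\gr(\cR))$ by the complexes with torsion cohomology. A morphism with such a cone becomes invertible after applying the exact truncation functor $(-)_{\geq q}$ with $q\gg 0$. Hence
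\begin{equation}\label{eq:colimit}
\Hom_\cD(M,N)=\mathrm{colim}_q\,\Hom_{\cD^b(\gr(\cR))}(M_{\geq q},N)\,.
\end{equation}
Given $F'\in\cD^b(Y)$, let $F'\langle i\rangle$ be $F'$ placed in internal degree $i$, with $\cR_{\geq 1}$ acting by zero. It is quasi-isomorphic to $F'\otimes\cK(-i)$. The adjoint functors $-\otimes\cK(-i)$ and $\sHom_\cR(\cK,-)_i$ both preserve acyclic complexes. Therefore
$$\Hom\big(F'\langle i\rangle,G\otimes\cR(j)\big)\simeq\Hom_{\cD^b(Y)}\big(F',G\otimes\sHom_\cR(\cK,\cR)_{i+j}\big)\,.$$
By Definition \ref{def:family}(b), this vanishes unless $i+j=-d$. The complex $F\otimes\cR/\cR_{\geq q}$ is an iterated extension of the $(F\otimes\cR_i)\langle i\rangle$ with $0\leq i<q$. So, for $j>-d$, none of its shifts has a nonzero morphism to $G\otimes\cR(j)$. The system \eqref{eq:colimit} for $M=F\otimes\cR$ and $N=G\otimes\cR(j)$ is then constant. By adjunction, its value is $\Hom(F,G\otimes\cR_j)$.

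(ii) Full faithfulness and semiorthogonality follow from (i), since $\cR_j=0$ for $j<0$. By Lemma \ref{lem:generation} below, the $\cD_j$ with $j\in\bbZ$ generate $\cD$. The complex $G\otimes\cK(j)$ is zero in $\cD$ and $\cW_d$ is invertible. Hence $\cD_j$ lies in the subcategory generated by $\cD_{j-d},\ldots,\cD_{j-1}$, and $\cD_{j-d}$ lies in the one generated by $\cD_{j-d+1},\ldots,\cD_j$. So any $d$ consecutive $\cD_j$ generate $\cD$.

(iii) Put $\cD':=\langle\cD_{1-d},\ldots,\cD_{-1}\rangle$. By (ii), $\pi^\ast$ has a right adjoint $\pi_\ast$, which vanishes on $\cD'$. Let $P:=\pi^\ast(G\otimes\det(\cR))(-d)[d-1]$. The complex $G\otimes\cK$ gives a morphism $\pi^\ast G\to P$ with cone in $\cD'$, so $\pi_\ast P\simeq G$. Consider the natural map
$$\Hom_\cD(N,P)\too\Hom_{\cD^b(Y)}(\pi_\ast N,\pi_\ast P)\,.$$
For $N\in\cD_0$ it is bijective by adjunction. For $N\in\cD'$ both sides vanish, the left one by (i). It is therefore bijective for all $N$. Now take $G=F\otimes\omega_Y[e]$ and use Serre duality on $Y$.

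(iv) Finite-dimensionality follows from (i) and (ii). Let $N,N'\in\qgr(\cR)$. By (iii), for every $G\in\coh(Y)$ and $j\in\bbZ$, the group $\Ext^p(N,\pi^\ast G(j))$ is dual to a group $\Ext^{\delta-p}$ between objects of $\qgr(\cR)$. It thus vanishes for $p>\delta$. By Lemma \ref{lem:generation}, $N'$ is an iterated extension of objects $\pi^\ast G(j)[q]$ with $q\geq 0$. Hence $\Ext^p(N,N')=0$ for $p>\delta$. The bound is attained, by (iii) with $F=\cO_Y$ and $N=\pi^\ast\cO_Y$.
\end{proof}

\begin{notation}
Given a bounded complex $\cM$ in $\gr(\cR)$, we put $\overline{\cM}:=\cM\otimes_\cR\cK'$. When $\cM$ is a module, we write $\Tor_h(\cM)$ for the $h^{\mathrm{th}}$ homology sheaf of $\overline{\cM}$. The term of $\overline{\cM}$ in homological degree $h$ and internal degree $j$ is then $\cM_{j-h}\otimes\cW_h$.
\end{notation}

\begin{lemma}\label{lem:generation}
Every $\cM\in\gr(\cR)$ is, in $\cD^b(\gr(\cR))$, a finite iterated extension of the objects $\Tor_h(\cM)_j\otimes\cR(-j)[h]$.
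\end{lemma}
\begin{proof}
Locally on $Y$, the sheaves $\Tor_h(\cM)$ can be computed from a resolution of $\cM$ by finitely generated free modules. They also vanish for $h>d$. So $\overline{\cM}_j$ is acyclic for all but finitely many $j$.

Let $\cM'$ be a nonzero object of $\cD^b(\gr(\cR))$ with this last property, and let $i$ be the least internal degree in which $\cM'$ is not acyclic. Then $\overline{\cM'}_j$ is acyclic for $j<i$, and $\overline{\cM'}_i\simeq\cM'_i$. The cone $\cM''$ of $\cM'_i\otimes\cR(-i)\to\cM'$ satisfies $\overline{\cM''}\simeq\overline{\cM'}_{>i}$. Starting from $\cM$, this process reaches zero after finitely many steps. It exhibits $\cM$ as an iterated extension of the $\overline{\cM}_j\otimes\cR(-j)$. To finish, filter each $\overline{\cM}_j$ by its homology sheaves.
\end{proof}

\subsection*{Section algebras}
Assume from now on that every $\cR_j$ is positive. Given an ample line bundle $\cL$ on $Y$ and an integer $\nu\geq 1$, let $s$ be the autoequivalence $\cM\mapsto\cM(\nu)\otimes\cL$ of $\qgr(\cR)$. We put $\cO:=\pi^\ast\cO_Y$ and
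\begin{equation}\label{eq:A}
A:=\textstyle\bigoplus_{j\geq 0}H^0(Y,\cR_{\nu j}\otimes\cL^j)\,.
\end{equation}
A rational trivialization of $\cL$ embeds $A$ in the generic fiber of $\cR$. In particular, $A$ is a domain for the families of Proposition \ref{prop:family}.

\begin{proposition}\label{prop:ring}
\begin{itemize}
\item[(i)] The algebra $A$ is Noetherian and satisfies $\chi$ on both sides. There is an equivalence $\qgr(\cR)\simeq\qgr(A)$ which preserves $\cO$ and identifies $s$ with the degree shift.
\item[(ii)] If $d=l\nu$ and $\omega_Y\otimes\det(\cR)\simeq\cL^{-l}$, then $\qgr(A)$ is Fano of dimension $\delta$ and index $l$.
\item[(iii)] If, in addition, $H^p(Y,\cR_{\nu j}\otimes\cL^j)=0$ for all $p>0$ and $j\geq 0$, then $A$ is Gorenstein of parameter $l$ and injective dimension $\delta+1$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Proposition \ref{prop:derived}(i) gives
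\begin{equation}\label{eq:cohomology}
H^p(s^j\cO)\simeq H^p(Y,\cR_{\nu j}\otimes\cL^j)\qquad\text{whenever }\nu j>-d\,,
\end{equation}
and identifies $A$ with the algebra $\bigoplus_{j\geq 0}\Hom(\cO,s^j\cO)$. We claim that, for every $\cM\in\gr(\cR)$, the following hold in $\qgr(\cR)$:
\begin{itemize}
\item[(1)] $\cM$ is a quotient of a finite sum of copies of $s^{-j}\cO$ for some $j>0$;
\item[(2)] $H^p(s^j\cM)=0$ for all $p>0$ and $j\gg 0$.
\end{itemize}
Choose $i$ such that $\cM$ is generated in degrees $\leq i$. As the $\cR_j$ are globally generated, $\cM_{i'}$ is a quotient of a sum of copies of $\cM_i$ for every $i'\geq i$. So, for $j\gg 0$, the sheaf $\cM_{\nu j}\otimes\cL^j$ is globally generated. Since $\cM_{\nu j}$ generates $\cM_{\geq\nu j}$, this proves (1).

Fujita's vanishing theorem \cite{Fujita} holds in all characteristics. It gives an integer $j_0$ such that $H^p(Y,\cL^j\otimes\cP)=0$ for all $p>0$, all $j\geq j_0$ and all nef line bundles $\cP$. Together with \eqref{eq:cohomology}, this proves (2) for the objects $s^i\cO$. The general case follows from (1) by descending induction on $p$, starting from $p>\delta$.

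By (1) and (2), $s$ is ample in the sense of Artin-Zhang. The category $\qgr(\cR)$ is Noetherian with finite-dimensional $\Hom$ spaces. So \cite[Thm.~4.5]{AZ} shows that $A$ is right Noetherian and satisfies $\chi_1$, and it provides the equivalence. By \cite[Thm.~7.4]{AZ}, $\chi_1$ together with (2) and the finite-dimensionality of cohomology implies $\chi$. The statements for left modules follow by considering $\cR^\op$.

(ii) The hypotheses give $\pi^\ast(\omega_Y\otimes\det(\cR))(-d)\simeq s^{-l}\cO$. Now apply Proposition \ref{prop:derived}(iii)-(iv).

(iii) We use the notation of $\qgr(A)$. By \eqref{eq:cohomology}, for $j>-l$ the cohomology of $\cO(j)$ is $A_j$, concentrated in degree $0$. By (ii), for $j\leq -l$ it is concentrated in degree $\delta$. The right $A$-module structure on $\bigoplus_j\Ext^\delta(\cO(-j),\cO(-l))$ is given by precomposition. Hence the naturality in Definition \ref{def:Fano} identifies this module with the graded dual $A^\vee$ of the left module $A$.

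Put $\fm:=A_{\geq 1}$. The comparison of sheaf and local cohomology \cite[Prop.~7.2]{AZ} now gives an isomorphism
\begin{equation}\label{eq:local}
{\bf R}\Gamma_\fm(A)\simeq A^\vee(l)[-\delta-1]
\end{equation}
in the derived category of graded right modules. As $A^\vee$ is the graded injective hull of $k$, we obtain
$${\bf R}\Hom_A(k,A)\simeq{\bf R}\Hom_A(k,{\bf R}\Gamma_\fm(A))\simeq k(l)[-\delta-1]\,.$$

On both sides, $A$ satisfies $\chi$ and has finite local cohomological dimension. By Van den Bergh's existence theorem \cite[Thm.~6.3]{VdB}, ${\bf R}\Gamma_\fm(A)^\vee$ is therefore a balanced dualizing complex. By local duality, such a complex has injective dimension $0$ on both sides. By \eqref{eq:local}, as a complex of left modules it is $A(-l)[\delta+1]$. So $A$ has injective dimension $\delta+1$ as a left module. The same argument for $\cR^\op$ supplies the two remaining conditions.
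\end{proof}

\begin{remark}\label{rk:growth}
Take $Y=\bbP^1$, $\cR=\cS$, $\cL=\cO(1)$ and $\nu=1$. Then $A$ is Gorenstein of parameter $3$ and injective dimension $4$. Taking ranks and degrees in \eqref{eq:Koszul} gives the Hilbert series $(1+t^3)/(1-t)^6$. So the Gelfand-Kirillov dimension of $A$ can exceed its injective dimension.
\end{remark}

\subsection*{The Koszul property}
We cannot obtain a Koszul algebra by passing to a high Veronese subalgebra, since this would destroy the Gorenstein property. We need instead a criterion whose constants do not depend on $\cR$.

Fix an ample and globally generated line bundle $\cH$ on $Y$. A coherent sheaf $F$ is {\em $0$-regular} if $H^p(Y,F\otimes\cH^{-p})=0$ for all $p>0$. We call it {\em $c$-acyclic} if $H^p(Y,F\otimes\cH^c\otimes\cP)=0$ for all $p>0$ and all globally generated line bundles $\cP$. The $c$-acyclic sheaves are closed under extensions and under tensor product with positive bundles. Since cohomology vanishes above degree $e$, we also have:
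\begin{itemize}
\item[$(\ast)$] If $F_e\to\cdots\to F_1\to F\to 0$ is exact and $F_1,\ldots,F_e$ are $c$-acyclic, then $F$ is $c$-acyclic.
\end{itemize}
Let $c=c(Y,\cH)\geq 0$ be the integer given by Lemma \ref{lem:kernel} below.

\begin{proposition}\label{prop:Koszul}
Let $\cR$ be a regular family such that all the bundles $\cR_j$ and $\cW_i\otimes\cH^i$ are positive. If $\nu\geq e+1$ and $\cL=\cH^m$ with $m\geq c+2e$, then the algebra \eqref{eq:A} is Koszul.
\end{proposition}
\begin{proof}
Call $\cN\in\gr(\cR)$ {\em good} if $\cN_j=0$ for $j<0$, every $\cN_j$ is $c$-acyclic, and $\Tor_h(\cN)_j=0$ for $j>h+1$. The module $\cR$ is good. Given a good $\cN$, put
$$\cM:=\cN_{\geq\nu}(\nu)\otimes\cL\qquad\quad V:=H^0(Y,\cM_0)\,.$$
We claim that $V\otimes_k\cR\to\cM$ is surjective and that its kernel $\cN'$ is good.

Fix $i\geq 0$. The complex $\overline{\cN}_{\nu+i}$ has the terms $\cN_{\nu+i-h}\otimes\cW_h$, and it is exact in the homological degrees $h\leq i+\nu-2$. The complex $\overline{\cM}_i$ is obtained from it by discarding the terms with $h>i$ and tensoring with $\cL$. It follows that $\Tor_h(\cM)$ is concentrated in internal degree $h$ for every $h$. As $\nu\geq e+1$, it also follows that $\cT_i:=\Tor_i(\cM)_i$ fits into an exact sequence
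$$\cN_{\nu-e}\otimes\cW_{i+e}\otimes\cL\too\cdots\too\cN_{\nu-1}\otimes\cW_{i+1}\otimes\cL\too\cT_i\too 0\,.$$
The bundles $\cW_h\otimes\cL$ are positive for $h\leq 2e$. So, by $(\ast)$, $\cT_i$ is $c$-acyclic for $i\leq e$.

Since $\Tor_0(\cM)=\cM_0$, the map $\cM_0\otimes\cR\to\cM$ is surjective. Its kernel $\Omega$ satisfies $\Tor_h(\Omega)\simeq\Tor_{h+1}(\cM)$. Iterating, we obtain a resolution
$$\cdots\too\cT_2\otimes\cR(-2)\too\cT_1\otimes\cR(-1)\too\Omega\too 0\,.$$
By $(\ast)$ again, every $\Omega_j$ is $c$-acyclic. Thus $\Omega$ is good.

The sheaf $\cM_0=\cN_\nu\otimes\cH^m$ is $0$-regular because $m\geq c+e$. By Lemma \ref{lem:kernel}, the map $V\otimes_k\cO_Y\to\cM_0$ is surjective and its kernel $Q$ is $c$-acyclic. Hence $V\otimes_k\cR\to\cM$ is surjective, and there is an exact sequence
$$0\too Q\otimes\cR\too\cN'\too\Omega\too 0\,.$$
The outer terms are good, so $\cN'$ is good. This proves the claim.

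To a good $\cN$ associate the right $A$-module $\Gamma_+(\cN):=\bigoplus_{j\geq 1}H^0(Y,\cN_{\nu j}\otimes\cL^j)$. We have $H^0(Y,\cN'_0)=0$ by the choice of $V$. We also have $H^1(Y,\cN'_{\nu j}\otimes\cL^j)=0$ for $j\geq 1$, because $\cN'$ is good and $m\geq c$. Taking sections therefore gives an exact sequence of graded $A$-modules
$$0\too\Gamma_+(\cN')(-1)\too V\otimes_kA(-1)\too\Gamma_+(\cN)\too 0\,.$$
Start from $\Gamma_+(\cR)=A_{\geq 1}$ and splice these sequences. The result is a linear free resolution of the $A$-module $k$.
\end{proof}

\begin{lemma}\label{lem:kernel}
There is an integer $c\geq 0$, depending only on $(Y,\cH)$, with the following properties. The sheaf $\cO_Y$ is $c$-acyclic, and for every $0$-regular $F$ the map $H^0(Y,F)\otimes_k\cO_Y\to F$ is surjective with $c$-acyclic kernel.
\end{lemma}
\begin{proof}
By Fujita's theorem, $\cO_Y$ is $c_0$-acyclic for some $c_0\geq 0$. Apply Mumford's theorem \cite[Thm.~1.8.3]{Lazarsfeld}, which holds over any field, to the direct image of $F$ under the finite morphism defined by $\cH$. It shows that $F$ is globally generated. It also shows that, for $j\geq 0$, the sheaf $F\otimes\cH^j$ has no higher cohomology and the map $H^0(F)\otimes_kH^0(\cH^j)\to H^0(F\otimes\cH^j)$ is surjective.

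Let $Q$ be the kernel of the evaluation map. By the above, $Q\otimes\cH^j$ has no higher cohomology for $j\geq c_0$. So $Q\otimes\cH^b$ is $0$-regular, where $b:=c_0+e$. Repeating the argument, we obtain a resolution
$$\cdots\too V_2\otimes_k\cH^{-2b}\too V_1\otimes_k\cH^{-b}\too Q\too 0$$
with finite-dimensional vector spaces $V_i$. By $(\ast)$, we may take $c:=c_0+eb$.
\end{proof}

\subsection*{Conclusion of the proof}
Let $(f_1,\ldots,f_n)\colon Y\to(\bbP^1)^n$ be finite. After discarding the constant components, we may assume that every $f_i$ is non-constant. The line bundle $\cH:=\bigotimes_if_i^\ast\cO(1)$ is ample and globally generated. Choose $a\geq 0$ such that $\omega_Y^{-1}\otimes\cH^{la}$ is globally generated, and put
$$m:=c(Y,\cH)+2e\qquad r:=l(a+m)\qquad\cE:=(\omega_Y^{-1}\otimes\cH^{la})\oplus\cO_Y^{\oplus(l-1)}\,.$$
By Proposition \ref{prop:family},
$$\cR:=\Sym(\cE)\otimes(f_1^\ast\cS)^{\otimes r}\otimes\cdots\otimes(f_n^\ast\cS)^{\otimes r}$$
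is a regular family of rank $d=l+3nr$, and its homogeneous components are positive. We have $d=l\nu$, where $\nu:=1+3n(a+m)\geq e+1\geq 2$. By \eqref{eq:W},
$$\omega_Y\otimes\det(\cR)\simeq\omega_Y\otimes(\omega_Y^{-1}\otimes\cH^{la})\otimes\cH^{-r}\simeq\cL^{-l}\,,\qquad\text{where }\cL:=\cH^m\,.$$
Let $A$ be the domain \eqref{eq:A}. By Proposition \ref{prop:ring}(i)-(ii), it is Noetherian and satisfies item (i) of Theorem \ref{thm:bundle}.

Each $\cH\otimes f_i^\ast\cO(-1)$ is globally generated. By \eqref{eq:W}, the bundles $\cW_h\otimes\cH^h$ are thus positive for each tensor factor of $\cR$, and hence for $\cR$. Proposition \ref{prop:Koszul} shows that $A$ is Koszul.

The decomposition in item (ii) is that of Proposition \ref{prop:derived}(ii). For $0\leq j<l$, the object $s^{-j}\cO$ belongs to $\cD_{-\nu j}$, and $-\nu j\geq\nu-d>1-d$. So the component $\cD_{1-d}$ is right orthogonal to these objects. The embeddings $\pi^\ast(-)(j)$ come from exact functors of abelian categories and therefore lift to dg functors. This gives $E(\qgr(A))\simeq E(Y)^{\oplus d}$.

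The first assertion of item (iii) is \eqref{eq:cohomology} with $j=0$. For $p>0$ and $j\geq 1$ we have $H^p(Y,\cR_{\nu j}\otimes\cL^j)=0$, because $\cO_Y$ is $c$-acyclic and $m\geq c$. So the second assertion follows from Proposition \ref{prop:ring}(iii). Theorem \ref{thm:bundle} is proved.

\section{Proof of Theorem \ref{thm:main}}
It remains to produce enough varieties that are finite over a product of lines.

\begin{proposition}\label{prop:blowup}
Let $Y_0$ be a smooth projective variety of positive dimension. There are blow-ups $Y_n\to\cdots\to Y_1\to Y_0$, whose centers are empty or smooth of codimension two, and a finite morphism $Y_n\to(\bbP^1)^n$.
\end{proposition}
\begin{proof}
Embed $Y_0$ in some $\bbP^N$ with $N\geq 2$, and put $n:=2N-1$. We choose linear subspaces $\Lambda_1,\ldots,\Lambda_n\subset\bbP^N$ of codimension two, defined over $k$, such that:
\begin{itemize}
\item[(1)] For every $I\subset\{1,\ldots,n\}$, the scheme $Y_0\cap\bigcap_{i\in I}\Lambda_i$ is empty or smooth of pure codimension $2|I|$ in $Y_0$.
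\item[(2)] No line over $\overline{k}$ meets all the $\Lambda_i$.
\end{itemize}
This can be done one subspace at a time, since $k$ is infinite. Condition (1) follows from Bertini's theorem. For (2), note that a given line misses a general subspace of codimension two. Hence each new general $\Lambda_i$ lowers the dimension of the closed set of lines meeting all the previous ones. The Grassmannian of lines has dimension $2N-2$, so this set is empty after $n$ steps.

Let $Y_i$ be the blow-up of $Y_{i-1}$ along the scheme-theoretic preimage of $\Lambda_i$. Consider a point of $Y_0$, and let $I$ be the set of those $i$ for which $\Lambda_i$ contains it. By (1), local equations of these subspaces define a smooth morphism from a neighborhood of the point to $(\bbA^2)^I$. Blowing up commutes with flat base change. So, near the point, our tower is pulled back from the one obtained by blowing up the origin in each factor $\bbA^2$ in turn. In particular, each center is empty or smooth of codimension two.

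The two equations of $\Lambda_i$ give a closed immersion $Y_i\subset Y_{i-1}\times\bbP^1$. Hence $Y_n$ is closed in $Y_0\times(\bbP^1)^n$. A geometric fiber of the projection $Y_n\to(\bbP^1)^n$ embeds in an intersection of $n$ hyperplanes, the $i^{\mathrm{th}}$ of which contains $\Lambda_i$. A line in this intersection would meet every $\Lambda_i$. By (2), the intersection is therefore empty or a point. The projection is thus proper and quasi-finite, and so it is finite.
\end{proof}

Now let $X$ be a smooth projective variety. Embed it in a projective space with codimension at least two, and let $Y_0$ be the blow-up of that space along $X$. Let $Y:=Y_n$ be given by Proposition \ref{prop:blowup}. Orlov's blow-up formula \cite{Orlov-blowup} provides fully faithful Fourier-Mukai functors
$$\cD^b(X)\too\cD^b(Y_0)\too\cD^b(Y)$$
with admissible images. In particular, $E(X)$ is a direct summand of $E(Y)$. Moreover, $H^p(Y,\cO_Y)=0$ for $p>0$, since $Y$ is obtained from a projective space by blow-ups with smooth centers.

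Let $A$ be the Noetherian Koszul domain attached to $(Y,l)$ by Theorem \ref{thm:bundle}. Items (i) and (iii) of that theorem give item (i) of Theorem \ref{thm:main}. The isomorphism $E(\qgr(A))\simeq E(Y)^{\oplus d}$ gives item (iii).

Finally, by Theorem \ref{thm:bundle}(ii), $\cD^b(X)$ embeds fully faithfully in the right orthogonal of $\langle\cO(1-l),\ldots,\cO\rangle$. The left and right orthogonals of an exceptional collection are equivalent, so this orthogonal is equivalent to $\cD^{\gr}_{\mathrm{sg}}(A)$ by \cite[Thm.~2.5]{Orlov-sg}. The category $\cD^b(X)$ is saturated, and is therefore admissible in every $\Ext$-finite triangulated category which contains it; see \cite{BK}. This gives item (ii) and completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AOU} T.~Abdelgadir, S.~Okawa and K.~Ueda, {\em Compact moduli of noncommutative projective planes}. arXiv:1411.7770.

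\bibitem{AS} M.~Artin and W.~Schelter, {\em Graded algebras of global dimension $3$}. Adv. Math. {\bf 66} (1987), 171--216.

\bibitem{ASZ} M.~Artin, L.~Small and J.~Zhang, {\em Generic flatness for strongly Noetherian algebras}. J. Algebra {\bf 221} (1999), 579--610.

\bibitem{ATV} M.~Artin, J.~Tate and M.~Van den Bergh, {\em Some algebras associated to automorphisms of elliptic curves}. The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 33--85.

\bibitem{AV} M.~Artin and M.~Van den Bergh, {\em Twisted homogeneous coordinate rings}. J. Algebra {\bf 133} (1990), 249--271.

\bibitem{AZ} M.~Artin and J.~Zhang, {\em Noncommutative projective schemes}. Adv. Math. {\bf 109} (1994), 228--287.

\bibitem{BFR} P.~Belmans, L.~Fu and T.~Raedschelders, {\em Derived categories of flips and cubic hypersurfaces}. arXiv:2002.04940.

\bibitem{BLS} D.~Bergh, V.~Lunts and O.~Schn\"urer, {\em Geometricity for derived categories of algebraic stacks}. Selecta Math. {\bf 22} (2016), 2535--2568.

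\bibitem{BBF} M.~Bernardara, M.~Bolognesi and D.~Faenzi, {\em Homological projective duality for determinantal varieties}. Adv. Math. {\bf 296} (2016), 181--209.

\bibitem{BK} A.~Bondal and M.~Kapranov, {\em Representable functors, Serre functors, and mutations}. Math. USSR-Izv. {\bf 35} (1990), 519--541.

\bibitem{FK} A.~Fonarev and A.~Kuznetsov, {\em Derived categories of curves as components of Fano manifolds}. arXiv:1612.02241.

\bibitem{Fujita} T.~Fujita, {\em Vanishing theorems for semipositive line bundles}. Lecture Notes in Math. {\bf 1016}, Springer, 1983, 519--528.

\bibitem{KKLL} Y.-H.~Kiem, I.-K.~Kim, H.~Lee and K.-S.~Lee, {\em All complete intersection varieties are Fano visitors}. arXiv:1503.00125.

\bibitem{KL} Y.-H.~Kiem and K.-S.~Lee, {\em Fano visitors, Fano dimension and orbifold Fano hosts}. arXiv:1504.07810.

\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, {\em Rational connectedness and boundedness of Fano manifolds}. J. Differential Geom. {\bf 36} (1992), 765--779.

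\bibitem{Kuznetsov} A.~Kuznetsov, {\em Embedding derived categories of Enriques surfaces into derived categories of Fano varieties}. arXiv:1802.03762.

\bibitem{Lazarsfeld} R.~Lazarsfeld, {\em Positivity in algebraic geometry I}. Springer, 2004.

\bibitem{LO} K.~Loginov and D.~Orlov, {\em Non-commutative Fano varieties and three-dimensional minifolds}. arXiv:2609.39766.

\bibitem{MM} H.~Minamoto and I.~Mori, {\em The structure of AS-Gorenstein algebras}. Adv. Math. {\bf 226} (2011), 4061--4095.

\bibitem{Miyachi} J.~Miyachi, {\em Localization of triangulated categories and derived categories}. J. Algebra {\bf 141} (1991), 463--483.

\bibitem{MS} I.~Mori and S.~P.~Smith, {\em The Grothendieck group of a quantum projective space bundle}. arXiv:math/0305276.

\bibitem{MU} I.~Mori and K.~Ueyama, {\em Ample group action on AS-regular algebras and noncommutative graded isolated singularities}. arXiv:1404.5045.

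\bibitem{Narasimhan} M.~S.~Narasimhan, {\em Derived categories of moduli spaces of vector bundles on curves}. J. Geom. Phys. {\bf 122} (2017), 53--58.

\bibitem{Orlov-blowup} D.~Orlov, {\em Projective bundles, monoidal transformations, and derived categories of coherent sheaves}. Russian Acad. Sci. Izv. Math. {\bf 41} (1993), 133--141.

\bibitem{Orlov-sg} D.~Orlov, {\em Derived categories of coherent sheaves and triangulated categories of singularities}. Progr. Math. {\bf 270}, Birkh\"auser, 2009, 503--531. Numbering as in arXiv:math/0503632.

\bibitem{Orlov-gluing} D.~Orlov, {\em Smooth and proper noncommutative schemes and gluing of DG categories}. Adv. Math. {\bf 302} (2016), 59--105.

\bibitem{Rains} E.~Rains, {\em The birational geometry of noncommutative surfaces}. arXiv:1907.11301.

\bibitem{book} G.~Tabuada, {\em Noncommutative motives}. University Lecture Series {\bf 63}, Amer. Math. Soc., 2015.

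\bibitem{Tabuada} G.~Tabuada, {\em Invariants of noncommutative projective schemes}. arXiv:1702.04712.

\bibitem{VdB} M.~Van den Bergh, {\em Existence theorems for dualizing complexes over non-commutative graded and filtered rings}. J. Algebra {\bf 195} (1997), 662--679.

\end{thebibliography}

\end{document}
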